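\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ta}{\operatorname{Tail}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dm}{\,{\rm d}m}

\title{The nonlocal Harnack inequality from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Harnack inequality, fractional $p$-Laplacian, measurable kernels, nonlocal tail}

\begin{abstract}
We give a short, self-contained proof of the Harnack inequality of Di~Castro, Kuusi and Palatucci for equations of fractional $p$-Laplace type with measurable kernels, for all $s\in(0,1)$ and $p>1$. The equation is tested once, on a fixed ball. No Sobolev or Poincar\'e inequality, covering argument or earlier regularity result is used.
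\end{abstract}

\maketitle

\section{Introduction}

Let $s\in(0,1)$ and $p>1$, let $\Omega\subset\R^n$ be bounded and open, and let $g\in W^{s,p}(\R^n)$. This note concerns the problem
\begin{equation}\label{problem}
\begin{cases}
\mathcal{L}u=0 & \text{in }\Omega,\\
u=g & \text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
where, formally,
\[
\mathcal{L}u(x)=\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))\,\frac{K(x,y)+K(y,x)}{2}\dy .
\]
The kernel $K$ is measurable and need not be symmetric. It is only assumed that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{kernel}
\lambda\le K(x,y)\,|x-y|^{n+sp}\le\Lambda\qquad\text{for a.e. }x,y\in\R^n .
\end{equation}
The influence of the values of a function $w$ outside a ball is measured by
\[
\ta(w;x_0,R):=\left[R^{sp}\int_{\R^n\setminus B_R(x_0)}\frac{|w(y)|^{p-1}}{|y-x_0|^{n+sp}}\dy\right]^{\frac1{p-1}} .
\]
Our purpose is a new proof of the following theorem of Di~Castro, Kuusi and Palatucci \cite[Theorem~1.1]{DKP14}.

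\begin{thm}[\bf Nonlocal Harnack inequality]\label{thm_harnack}
Let $s\in(0,1)$ and $p\in(1,\infty)$. If $u\in W^{s,p}(\R^n)$ is a weak solution to \eqref{problem} and $u\ge0$ in $B_R(x_0)\subset\Omega$, then, for every $0<r\le R/2$,
\begin{equation}\label{harnack}
\sup_{B_r(x_0)}u\,\le\, c\inf_{B_r(x_0)}u+c\left(\frac rR\right)^{\frac{sp}{p-1}}\ta(u_-;x_0,R),
\end{equation}
where $u_\pm=\max\{\pm u,0\}$ and $c$ depends only on $n$, $s$, $p$ and $\Lambda/\lambda$.
\end{thm}

After scaling, we compare both the supremum and the infimum with one global quantity, namely $\N(u_+)$, where
\[
\N(w):=\left[\int_{\R^n}\frac{|w(y)|^{p-1}}{(1+|y|)^{n+sp}}\dy\right]^{\frac1{p-1}} .
\]

\begin{thm}[\bf Half Harnack inequalities]\label{thm_half}
There is $c=c(n,s,p,\Lambda/\lambda)$ with the following properties.
\begin{itemize}
\item[(i)] Every weak subsolution $u$ in $B_2$ satisfies
\[
\sup_{B_1}u\le c\,\N(u_+).
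\]
\item[(ii)] Every weak supersolution $u$ in $B_2$ with $u\ge0$ in $B_2$ satisfies
\[
\N(u_+)\le c\inf_{B_1}u+c\,\N(u_-).
\]
\end{itemize}
\end{thm}

In the linear case $p=2$, the formulation \eqref{harnack} is due to Kassmann \cite{Kas11}. The proof for general $p$ in \cite{DKP14} starts from the Caccioppoli, logarithmic and local boundedness estimates of \cite{DKP16}. It then uses a De~Giorgi iteration to expand positivity, the Krylov--Safonov covering lemma, a separate estimate for the tail of $u_+$, and a further covering and iteration to lower the exponent in the local bound. Cozzi \cite{Coz17} extended the theorem to fractional De~Giorgi classes. The closest earlier simplification known to us is that of Cassanello, Ciani, Majrashi and Vespri \cite{CCMV25}, who work in such classes and dispense with the Krylov--Safonov argument; see \cite{CN25} for parabolic classes. The theory of De~Giorgi classes still rests on a fractional embedding and on iterations over shrinking balls. For $p>2$, another proof comes from Prasad's parabolic Harnack inequality \cite{Pra26}. That argument also uses $\N(u_\pm)$, and it takes local boundedness, a modulus of continuity and a De~Giorgi lemma as input.

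Here the equation is used only once. With $d$ the distance to the complement of $B_2$, we test it with
\[
\eta=d^{sp}\big(d^{\frac n{p-1}}u-t\big)_+ .
\]
The inner power of $d$ makes the level sets measurable in terms of $\N(u_+)$: their size for the measure $d^{-n}\dx$ is bounded by $\int_{B_2}u_+^{p-1}\dx$. Thus no exponent has to be lowered afterwards. The outer power turns every error term into an integral against that same measure, so the ball never has to shrink. Of the positive part of the energy we keep only the interaction between $\{\eta>0\}$ and its complement. At short range this interaction replaces the Sobolev inequality and gives (i). At long range it produces the left-hand side of (ii). The argument does not assume that $u$ is locally bounded, and it is the same for $p<2$ and $p\ge2$, and for $sp<n$ and $sp\ge n$.

Several ingredients are borrowed. The splitting in Theorem~\ref{thm_half} is known for equations in nondivergence form, by Caffarelli--Silvestre \cite{CS11} and Ros-Oton--Serra \cite{RS19}, and for linear equations in divergence form, by Kassmann--Weidner \cite{KW23}. Comparing $u$ with multiples of a negative power of $d$ is a device from the pointwise theory \cite{CS09,CS11}. The use of the interaction term goes back to Caffarelli, Chan and Vasseur \cite{CCV11} and is central in \cite{Coz17}. Our short-range bound for it is a localized form of an inequality of Savin and Valdinoci; see \cite[Lemma~6.1]{DPV12}. The differential inequality that ends Section~\ref{sec_level} is the classical continuous form of De~Giorgi's iteration \cite[Chapter~2, Lemma~5.1]{LU68}; a continuous iteration was used for nonlocal H\"older estimates in \cite{APT23}. What we believe to be new is the weighted estimate of Lemma~\ref{lem_energy}, and the derivation of the whole theorem from it. No result from these works is needed in the proofs.

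As in the statement in \cite{DKP14}, constants may depend on $s$, and we claim no uniformity as $s\to1$. The higher integrability of supersolutions in \cite[Theorem~1.2]{DKP14} is a separate result, which we neither use nor reprove.

Section~\ref{sec_prelim} contains the definitions and checks that $\eta$ is admissible. Section~\ref{sec_level} proves two lemmas on level sets, from which both theorems are deduced in Section~\ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

The space $W^{s,p}(\R^n)$ consists of those $w\in L^p(\R^n)$ for which the function $(w(x)-w(y))|x-y|^{-n/p-s}$ belongs to $L^p(\R^{2n})$. Since we shall add constants to solutions, we allow $u\in W^{s,p}(\R^n)+\R$. For such $u$ and for $\eta\in W^{s,p}(\R^n)$, put
\[
\mathcal{E}(u,\eta):=\int_{\R^n}\!\int_{\R^n}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\eta(x)-\eta(y))K(x,y)\dx\dy .
\]
By H\"older's inequality, the integral converges absolutely and is continuous in~$\eta$.

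\begin{defn}
A function $u\in W^{s,p}(\R^n)+\R$ is a \emph{weak subsolution} in an open set $U$ if $\mathcal{E}(u,\eta)\le0$ for all nonnegative $\eta\in C_0^\infty(U)$. It is a \emph{weak supersolution} if $-u$ is a weak subsolution.
\end{defn}

A weak solution to \eqref{problem} is both a weak subsolution and a weak supersolution in $\Omega$, and this is all we use about it. When $U$ is a ball, the inequality $\mathcal{E}(u,\eta)\le0$ extends to every nonnegative $\eta\in W^{s,p}(\R^n)$ that vanishes outside $U$. To see this, contract the support of $\eta$ by a dilation, mollify, and pass to the limit.

\subsection{Notation}
We write $B_r=B_r(0)$. Suprema and infima are essential ones. The letter $c$ denotes positive constants that depend only on $n,s,p,\Lambda/\lambda$ and, in Section~\ref{sec_level}, on the number $L$ introduced there. The functional $\N$ is homogeneous, is finite on $L^p(\R^n)+\R$, and satisfies $\N(w_1+w_2)\le c\,\N(w_1)+c\,\N(w_2)$.

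\subsection{The weights and the test function}\label{sec_weights}
Set
\[
d(x):=(2-|x|)_+,\qquad \beta:=\frac{n}{p-1},\qquad {\rm d}m:=d(x)^{-n}\dx\quad\text{on }B_2 .
\]
The function $d$ is $1$-Lipschitz. Hence, if $x\in B_2$ and $|x-y|\le\rho\,d(x)$ with $\rho\le1/2$, then
\begin{equation}\label{slow}
\frac12\le\frac{d(y)}{d(x)}\le2,\qquad |d(y)^\gamma-d(x)^\gamma|\le c(\gamma)\,\rho\,d(x)^\gamma\quad\text{for each }\gamma\in\R .
\end{equation}
To a function $u\in W^{s,p}(\R^n)+\R$ and a level $t\ge1$ we associate
\begin{equation}\label{test}
v:=d^\beta u,\qquad E_t:=\{v>t\}\subset B_2,\qquad \eta_t:=d^{sp}(v-t)_+ .
\end{equation}
Since $\beta(p-1)=n$, we have
\begin{gather}
m(E_t)\le\int_{E_t}v^{p-1}\dm=\int_{E_t}u^{p-1}\dx\le3^{n+sp}\,\N(u_+)^{p-1},\label{cheb}\\
\int_{E_t}v^p\dm=\int_{E_t}d^\beta u^p\dx<\infty .\label{finite}
\end{gather}

For $\gamma\ge sp$, the function $d^\gamma$ has compact support and is H\"older continuous with exponent $\min\{sp,1\}>s$. Therefore $\int_{\R^n}|d(x)^\gamma-d(y)^\gamma|^p|x-y|^{-n-sp}\dy$ is bounded in $x$. It follows that $d^\gamma\in W^{s,p}(\R^n)$ and that multiplication by $d^\gamma$ preserves $W^{s,p}(\R^n)$. So $\eta_t=(d^{sp+\beta}u-t\,d^{sp})_+$ belongs to $W^{s,p}(\R^n)$, and it is an admissible test function in $B_2$.

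\section{Towards the Harnack inequality: weighted level sets}\label{sec_level}

Throughout this section we use the notation \eqref{test}. The first lemma bounds the interaction of $E_t$ with its complement.

\begin{lemma}\label{lem_energy}
Let $u$ be a weak subsolution in $B_2$ with $\N(u_+)\le L$. Then, for every $t\ge1$,
\begin{equation}\label{energy}
\int_{E_t}\eta_t(x)\int_{\R^n\setminus E_t}\frac{(u(x)-u(y))_+^{p-1}}{|x-y|^{n+sp}}\dy\dx\,\le\, c\int_{E_t}v^p\dm .
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=\eta_t$. Among the pairs $(x,y)$ with $\eta(x)>\eta(y)$, let $S^+$ consist of those with $u(x)>u(y)$, and $S^-$ of those with $u(x)<u(y)$. Put
\[
H(x,y):=\frac{|u(x)-u(y)|^{p-1}(\eta(x)-\eta(y))}{|x-y|^{n+sp}} .
\]
Apart from $K$, the integrand of $\mathcal{E}(u,\eta)$ is symmetric in $x$ and $y$. We may thus integrate only over $\{\eta(x)>\eta(y)\}$, with the kernel $K(x,y)+K(y,x)$. Then $\mathcal{E}(u,\eta)\le0$ and \eqref{kernel} give
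\[
\lambda\iint_{S^+}H\dx\dy\le\Lambda\iint_{S^-}H\dx\dy .
\]
The left-hand side of \eqref{energy} is at most $\iint_{S^+}H$, so it suffices to bound $\iint_{S^-}H$.

Let $(x,y)\in S^-$. Then $x\in E_t$ and $0<u(x)<u(y)$. Set $\rho:=|x-y|/d(x)$.

\smallskip
\emph{Distant pairs: $\rho>1/2$.} Here $1+|y|\le3+|x-y|\le8|x-y|/d(x)$, and $\eta(x)\le d(x)^{sp}v(x)$. Therefore
\[
H(x,y)\le c\,\frac{v(x)}{d(x)^{n}}\,\frac{u_+(y)^{p-1}}{(1+|y|)^{n+sp}} .
\]
Since $v(x)>1$, the integral over these $y$ is at most $c\,L^{p-1}v(x)^pd(x)^{-n}$.

\smallskip
\emph{Close pairs: $\rho\le1/2$.} We have $\eta\ge d^{sp+\beta}u-t\,d^{sp}$ at $y$, with equality at $x$. By \eqref{slow} and $t<v(x)$,
\begin{align*}
&\big[\eta(x)-\eta(y)\big]+d(y)^{sp+\beta}\big[u(y)-u(x)\big]\\
&\qquad\le\big(d(x)^{sp+\beta}-d(y)^{sp+\beta}\big)u(x)+t\big(d(y)^{sp}-d(x)^{sp}\big)\\
&\qquad\le c\,\rho\,d(x)^{sp}v(x).
\end{align*}
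Both square brackets are positive, so this one inequality bounds each of them:
\[
\eta(x)-\eta(y)\le c\,\rho\,d(x)^{sp}v(x),\qquad u(y)-u(x)\le c\,\rho\,d(x)^{-\beta}v(x).
\]
Consequently
\[
H(x,y)\le c\,\frac{v(x)^p}{d(x)^{n}}\,\frac{|x-y|^{p-sp-n}}{d(x)^{p-sp}} .
\]
Since $s<1$, the integral over these $y$ is again at most $c\,v(x)^pd(x)^{-n}$.

\smallskip
Integrating the two bounds over $x\in E_t$ proves \eqref{energy}.
\end{proof}

If $E_t$ is small, each of its points has a large portion of the complement nearby, and the inner integral in \eqref{energy} is large. This leads to a pointwise bound.

\begin{lemma}\label{lem_small}
Let $u$ be a weak subsolution in $B_2$ with $\N(u_+)\le L$. There is $\varepsilon>0$, depending only on $n,s,p,\Lambda/\lambda$ and $L$, such that
\[
m(E_2)\le\varepsilon\qquad\text{implies}\qquad\sup_{B_1}u\le3 .
\]
\end{lemma}

\begin{proof}
None of the constants below depends on $\varepsilon$. We claim that, if $\varepsilon$ is small,
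\begin{equation}\label{ode}
f(t):=\int_{E_t}(v-t)\dm\le c\,m(E_t)^{1+\frac sn}\qquad\text{for }2\le t\le3 .
\end{equation}
Fix such a $t$ and write $E=E_t$. We may assume $m(E)>0$. Define $\rho>0$ by
\[
|B_\rho|=2^{n+1}m(E).
\]
Then $\rho\le c\,\varepsilon^{1/n}$, so we may assume $\rho\le1/2$.

For $x\in E$, let $D:=B_{\rho d(x)}(x)$. By \eqref{slow},
\[
|D\cap E|\le(2d(x))^n\,m(E)=\tfrac12|D| ,
\]
and every $y\in D\setminus E$ satisfies $u(y)\le t\,d(y)^{-\beta}\le(t+c_1\rho)\,d(x)^{-\beta}$. Hence
\[
\int_{D\setminus E}\frac{(u(x)-u(y))_+^{p-1}}{|x-y|^{n+sp}}\dy
\ge\frac{|B_1|}{2}\,\frac{(v(x)-t-c_1\rho)_+^{p-1}}{\rho^{sp}\,d(x)^{n+sp}} .
\]
Inserting this in \eqref{energy}, we find
\[
\int_E(v-t-c_1\rho)_+^p\dm\le c\,\rho^{sp}\int_Ev^p\dm .
\]
Let $\|\cdot\|$ be the norm of $L^p(E,m)$; by \eqref{finite}, $\|v-t\|$ is finite. The last estimate and the triangle inequality give
\[
\|v-t\|\le c\,\rho^s\|v\|+c_1\rho\,m(E)^{\frac1p}\le c_2\,\rho^s\Big(\|v-t\|+m(E)^{\frac1p}\Big).
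\]
For small $\varepsilon$ we have $c_2\rho^s\le1/2$, and then $\|v-t\|\le2c_2\rho^sm(E)^{1/p}$. By H\"older's inequality $f(t)\le2c_2\rho^sm(E)$, which is \eqref{ode}.

Now $f(t)=\int_t^\infty m(E_\tau)\,{\rm d}\tau$. So $f$ is nonincreasing and Lipschitz on $[2,3]$, with $f'(t)=-m(E_t)$ a.e. Suppose that $f(3)>0$. Then \eqref{ode} says that $-\big(f^{s/(n+s)}\big)'\ge1/c$ a.e.\ on $[2,3]$. Integrating, and using \eqref{ode} at $t=2$, we get
\[
\frac1c\le f(2)^{\frac s{n+s}}\le c\,\varepsilon^{\frac sn},
\]
which is false for small $\varepsilon$. Thus $f(3)=0$, that is, $d^\beta u\le3$ a.e. Since $d\ge1$ in $B_1$, the lemma follows.
\end{proof}

\section{Proof of the Harnack inequalities}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_half}]
(i) Take $\varepsilon$ from Lemma~\ref{lem_small} with $L=1$, and fix $\delta\in(0,1]$ with $3^{n+sp}\delta^{p-1}\le\varepsilon$. For any $k>\N(u_+)$, estimate \eqref{cheb} shows that the lemma applies to $\delta u/k$. So $\sup_{B_1}u\le3k/\delta$, and we let $k\downarrow\N(u_+)$.

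\smallskip
(ii) Take any $k>\inf_{B_1}u+\N(u_-)$, and consider the weak subsolution
\[
w:=4-u/k .
\]
It satisfies $w\le4$ in $B_2$ and $\sup_{B_1}w>3$. Since $w_+\le4+u_-/k$ in $\R^n$, we also have $\N(w_+)\le L$ for some $L=L(n,s,p)$. Let $v$, $E_t$ and $\eta_t$ be defined by \eqref{test} with $w$ in place of $u$.

By Lemma~\ref{lem_small}, we must have $m(E_2)>\varepsilon$. On $E_2$ we have $\eta_1\ge d^{sp}$, and also $d^\beta>1/2$ because $w\le4$. Therefore
\[
\int_{E_1}\eta_1\dx\ge\int_{E_2}d^{n+sp}\dm\ge2^{-\frac{n+sp}{\beta}}\,\varepsilon .
\]
If $x\in E_1$ and $w(y)<0$, then $y\notin E_1$, $w(x)-w(y)\ge w_-(y)$ and $|x-y|\le2(1+|y|)$. So Lemma~\ref{lem_energy} with $t=1$, together with \eqref{finite}, gives
\[
\N(w_-)^{p-1}\int_{E_1}\eta_1\dx\le c\int_{E_1}d^\beta w^p\dx\le c .
\]
Hence $\N(w_-)\le c$. Since $u_+\le k(4+w_-)$, we conclude that $\N(u_+)\le c\,k$. It remains to let $k\downarrow\inf_{B_1}u+\N(u_-)$.
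\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_harnack}]
Let $\tilde u(x):=u(x_0+rx)$. Since $2r\le R$, this function is nonnegative in $B_2$. It is a weak subsolution and supersolution there for the kernel $r^{n+sp}K(x_0+rx,x_0+ry)$, which satisfies \eqref{kernel} with the same constants. By Theorem~\ref{thm_half},
\[
\sup_{B_r(x_0)}u\le c\,\N(\tilde u_+)\le c\inf_{B_r(x_0)}u+c\,\N(\tilde u_-).
\]
Finally, $u_-$ vanishes in $B_R(x_0)$, so a change of variables yields
\[
\N(\tilde u_-)^{p-1}\le r^{sp}\int_{\R^n\setminus B_R(x_0)}\frac{u_-(y)^{p-1}}{|y-x_0|^{n+sp}}\dy
=\left(\frac rR\right)^{sp}\ta(u_-;x_0,R)^{p-1}.
\]
This proves \eqref{harnack}.
\end{proof}

\end{document}
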